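\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{open}{Open Problem}

\newcommand{\ptime}{\mathsf{P}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\pred}[1]{\textsc{Predict}(#1)}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\add}{\mathrel{{+}{=}}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\title[$\ptime$-complete Cellular Automata Arising from Finite Groups]{$\ptime$-complete Cellular Automata Arising from Multiplication in Finite Groups}
\author{Claude}
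\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finite group defines a cellular automaton in which a cell is replaced by its product with the next cell. For solvable groups this automaton can be predicted in polylogarithmic parallel time. In 1997 Moore and Pnin asked whether the same holds for all finite groups, and conjectured that prediction is $\ptime$-complete for the non-solvable ones.

We answer the question in the negative, unless $\NC=\ptime$: prediction is $\ptime$-complete under logspace reductions already for the simple group of order $168$. Under $\NC^2$ reductions we prove the conjecture for all alternating groups of degree at least six, and more generally for every finite group with a non-abelian composition factor other than $\PSL_2(2^k)$, $\PSL_2(q)$ with $q\equiv\pm3\pmod 8$, $\PSU_3(2^k)$, a Suzuki group, a small Ree group or $J_1$. The conjecture remains open for these exceptions, which include $A_5$.
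\end{abstract}

\maketitle

\section{Introduction}

Whether a computation can be carried out in parallel is often decided by the algebra behind it. Maurer and Rhodes showed that words with constants over a finite non-abelian simple group express all functions on that group \cite{MR}. Barrington used commutators in non-solvable groups to characterize $\NC^1$ \cite{Bar}. For circuits the border is known exactly: by the work of Beaudry, McKenzie, P\'eladeau and Th\'erien, evaluating a circuit over a fixed finite group is in $\NC^2$ if the group is solvable, and is $\ptime$-complete otherwise \cite{BMPT}. Each of these constructions is free to choose the shape of the word or of the circuit.

Cellular automata take this freedom away. Their space-time diagram is a circuit with fixed, periodic wiring, and only the initial row can be chosen. Predicting a given cell is nevertheless $\ptime$-complete for some very simple rules, such as Rule 110 \cite{NW} and the majority rule in dimension at least three \cite{Moore-maj}. The two-dimensional majority rule was recently added to this list \cite{MRW}. In this paper the local rule is the multiplication of a finite group.

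\begin{definition}\label{def-pred}
Let $G$ be a finite group. For nonempty words over $G$ put $\Pi(x_0)=x_0$ and
\[
\Pi(x_0,\ldots,x_n)=\Pi(x_0,\ldots,x_{n-1})\cdot\Pi(x_1,\ldots,x_n).
\]
In the problem $\pred{G}$ we are given $x_0,\ldots,x_n\in G$ and a set $\Omega\subseteq G$, and we have to decide whether $\Pi(x_0,\ldots,x_n)\in\Omega$.
\end{definition}

\noindent Thus $\Pi(x_0,\ldots,x_n)$ is the content of cell $0$ after $n$ steps of the automaton $x_i\mapsto x_ix_{i+1}$. Direct simulation shows that $\pred{G}$ is in $\ptime$.

\begin{example}\label{ex-abelian}
If $G$ is abelian, then $\Pi(x_0,\ldots,x_n)=\prod_i x_i^{\binom ni}$. For $G=\mathbb Z_2$ the automaton draws Pascal's triangle modulo $2$.
\end{example}

Moore gave fast parallel algorithms for this automaton over abelian groups and over the quaternion group \cite{Moore-ql}. Moore and Pnin extended them to all solvable groups, by splitting the automaton into layers, each of which is affine once the earlier layers are known \cite{MP}. At the end of \cite[Section 4]{MP} they asked whether the automata of arbitrary finite groups can be predicted in $\NC$, and they conjectured that for non-solvable groups, such as $A_5$, the problem is $\ptime$-complete. To our knowledge, $\ptime$-completeness has not been established for any group.

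The usual way of proving such a result is to draw wires and gates in the space-time diagram. The obstacle here is that group multiplication is a bijection in each argument. Changing one letter of the initial row changes every cell on both edges of its light cone, so a signal can be neither stopped nor kept inside a wire. Once signals generating a non-solvable group have met, we know of no way to describe what happens next.

Our construction avoids such meetings. We view a strip of the diagram, parallel to an edge of the light cone, as a machine with a tape and a stream of input letters. As long as the tape and the input stay in one solvable subgroup, the machine has polynomial period. It can therefore be run backwards, and so we can form commutators of its moves. In the solvable group $S_4$ suitable commutators act as local Boolean gates, which read one register of the tape and write into another. A single solvable group lets information flow in one direction only. We therefore alternate between two copies of $S_4$ in which the two registers play opposite roles.

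This settles the question of Moore and Pnin, and it proves their conjecture for all finite simple groups outside five families of Lie rank one and one sporadic group. It does not prove the whole conjecture. In particular, we do not know the complexity of $\pred{A_5}$.

\section{Closure Properties}

A group $G$ \emph{involves} a group $G_0$ if $G_0$ is isomorphic to a quotient of a subgroup of $G$. This relation is transitive, and every group involves its composition factors. Hardness passes from $G_0$ to $G$, as was noted in \cite[Lemma 2]{MP}.

\begin{fact}\label{fact-section}
If $G$ involves $G_0$, then $\pred{G_0}$ reduces to $\pred{G}$ in logarithmic space.
\end{fact}

Indeed, let $\pi$ be a homomorphism from a subgroup of $G$ onto $G_0$. Since $\pi$ commutes with $\Pi$, it is enough to replace every letter by a fixed preimage, and $\Omega$ by $\pi^{-1}(\Omega)$.

So we look for a small configuration of subgroups that causes hardness. For a group $S\cong S_4$ we write $O_2(S)$ for its normal subgroup of order four.

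\begin{definition}\label{def-switch}
A \emph{switch} in a group $G$ is a quadruple $(e,f,S,S')$, where $e,f$ are commuting involutions and $S,S'$ are subgroups of $G$ isomorphic to $S_4$, such that
\begin{itemize}
\item $f\in O_2(S)$ and $e\in S\setminus O_2(S)$,
\item $e\in O_2(S')$ and $f\in S'\setminus O_2(S')$.
\end{itemize}
\end{definition}

\noindent The involution $ef$ lies outside both $O_2(S)$ and $O_2(S')$, so it is a transposition in both groups. An \emph{input pair} of the switch consists of a transposition $t\in S$ and a transposition $t'\in S'$, neither of which commutes with $ef$. Every switch has an input pair.

\begin{example}\label{ex-168}
Let $G=\SL_3(2)\cong\PSL_2(7)$, and let $g_{ij}$ be the identity matrix with an additional $1$ in position $(i,j)$. Let $S$ consist of the matrices with third row $(0,0,1)$, and $S'$ of those with second row $(0,1,0)$. Both groups are isomorphic to $S_4$, with $O_2(S)=\gen{g_{13},g_{23}}$ and $O_2(S')=\gen{g_{12},g_{32}}$. Hence $(g_{12},g_{13},S,S')$ is a switch. The elements $t=g_{21}$ and $t'=g_{31}$ form an input pair, and they commute with each other.
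\end{example}

\section{Results}

We call a finite non-abelian simple group \emph{exceptional} if it is isomorphic to one of
\[
\PSL_2(2^k),\quad \PSL_2(q)\ \ (q\equiv\pm3 \bmod 8),\quad \PSU_3(2^k),\quad \mathrm{Sz}(2^{2k+1}),\quad {}^2G_2(3^{2k+1}),\quad J_1 .
\]
The same list occurs in Goldschmidt's theorem on strongly closed abelian $2$-subgroups \cite{Gol}, although we do not use that theorem.

\begin{theorem}\label{thm-main}
Let $G$ be a finite group.
\begin{enumerate}
\item\label{it-log} If $G$ involves $\PSL_2(7)$, then $\pred{G}$ is $\ptime$-complete under logspace many-one reductions.
\item\label{it-switch} If $G$ involves a group with a switch, then $\pred{G}$ is $\ptime$-complete under $\NC^2$ many-one reductions.
\item\label{it-simple} The conclusion of \textup{(\ref{it-switch})} holds whenever $G$ has a non-abelian composition factor that is not exceptional.
\end{enumerate}
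\end{theorem}

Only item (\ref{it-simple}) uses the classification of finite simple groups. Since $A_6\cong\PSL_2(9)$ is not exceptional, Theorem~\ref{thm-main} and the algorithm of \cite{MP} give the following picture.

\begin{corollary}
The problems $\pred{A_n}$ and $\pred{S_n}$ are in $\NC^2$ for $n\le4$ and are $\ptime$-complete for $n\ge6$. If $\pred{G}\in\NC$ for every finite group $G$, then $\NC=\ptime$.
\end{corollary}

We first show how the theorem follows from the results of the later sections. The maps $T_c$ used below are defined in Section~\ref{sec-cayley}.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For (\ref{it-switch}), Fact~\ref{fact-section} lets us assume that $G$ itself has a switch $(e,f,S,S')$. Fix an input pair $t,t'$. Given a Boolean circuit, Theorem~\ref{thm-simulation} produces in logarithmic space a tuple $\sigma$ over the four-group $\gen{e,f}$ and a sequence $c_1,\ldots,c_U$ over $\gen{t,t'}$, such that the last entry of $T_{c_U}\cdots T_{c_1}\sigma$ differs from $1$ exactly when the circuit outputs $1$. The group $\gen{t,t'}$ is generated by two involutions, so it is dihedral and hence solvable. By Lemma~\ref{lm-row} we can therefore compute in $\NC^2$ a word $x$ such that $\Pi(x)$ is this last entry. With $\Omega=G\setminus\{1\}$ we obtain a reduction from the circuit value problem.

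For (\ref{it-log}) we use the switch and the input pair of Example~\ref{ex-168}. Now $\gen{t,t'}$ is a four-group as well, and Lemma~\ref{lm-row} computes $x$ in logarithmic space.

Finally, (\ref{it-simple}) follows from (\ref{it-switch}) and Theorem~\ref{thm-simple}.
\end{proof}

The hard instances over $\SL_3(2)$ are very special. The left part of the initial row is a word over $\gen{g_{21},g_{31}}$, and the right part is a word over $\gen{g_{12},g_{13}}$. Each part on its own evolves by addition modulo $2$.

\section{Background material}

\subsection{Groups}
We write $g^h=h^{-1}gh$. Maps are composed from right to left, and tuples of group elements are multiplied coordinatewise. Abelian normal subgroups are sometimes written additively.

Let $S\cong S_4$ and $M=O_2(S)$. The quotient $S/M\cong S_3$ acts faithfully on the three non-identity elements of $M$. The involutions outside $M$ are the transpositions. If $z$ has order three and $g\in S$, then $z^g\equiv z$ modulo $M$ when $g$ is even, and $z^g\equiv z^{-1}$ modulo $M$ when $g$ is odd.

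\subsection{Circuits}
All circuit classes are logspace-uniform. In the circuit value problem we are given nodes $1,\ldots,\ell$, each of which is a Boolean constant or the NAND of two earlier nodes, and we ask for the value of node $\ell$. This problem is $\ptime$-complete under logspace reductions \cite{Lad,GHR}.

A circuit over a group has elements of the group as inputs and multiplication as its only gate. In a fixed finite group inverses are fixed positive powers, so we may allow them as well.

\begin{theorem}[\cite{BMPT}, see also \cite{MP}]\label{thm-bmpt}
For every fixed finite solvable group, the value of a given circuit over this group can be computed in $\NC^2$.
\end{theorem}

\subsection{Cayley machines}\label{sec-cayley}
We call $\sigma\in G^V$ a \emph{state}, and its entries \emph{cells}. With the convention $\sigma_0=1$, define permutations of $G^V$ by
\[
(X\sigma)_v=\sigma_1\cdots\sigma_v,\qquad (D\sigma)_v=\sigma_{v-1}^{-1}\sigma_v,\qquad L_c\,\sigma=(c\sigma_1,\sigma_2,\ldots,\sigma_V).
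\]
Note that $D=X^{-1}$. For $c\in G$ put $T_c=XL_c$, so that $(T_c\sigma)_v=c\sigma_1\cdots\sigma_v$. We say that the \emph{input sequence} $c_1,\ldots,c_U$ takes $\sigma$ to $T_{c_U}\cdots T_{c_1}\sigma$. The maps $T_c$ are the transformations defined by the Cayley machine of $G$. The group they generate was studied by Silva and Steinberg \cite{SS}; see also \cite{KSS,Yang}.

For a subgroup $H\le G$, an \emph{$H$-word} is a product of the letters $X$, $D$ and $L_h$ with $h\in H$. Its inverse is an $H$-word of the same length. An $H$-word acts on $S^V$ for every group $S$ containing $H$, and this action commutes with passing to a quotient of $S$. The next property holds for each letter and is preserved by composition.

\begin{fact}\label{fact-triangular}
For every word $W$ and every $v$ we have $(W\sigma)_v=g\sigma_v$, where $g$ depends only on $\sigma_1,\ldots,\sigma_{v-1}$.
\end{fact}

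Two kinds of words will be used:
\[
R_c=XL_cD\qquad\text{and}\qquad Y_n(c)=D^{n-1}L_cX^{n-1}.
\]
The word $R_c$ multiplies every cell on the left by $c$. The fact that $Y_n(c)$ changes only the first $n$ cells goes back to \cite{SS}. We also need to know its effect on the last of these cells.

\begin{lemma}\label{lm-Y}
For $1\le n\le V$ there is a product $w_n(\sigma)$ of the cells $\sigma_1,\ldots,\sigma_{n-1}$, with repetitions allowed, such that for all $c$ and $\sigma$:
\begin{enumerate}
\item $Y_n(c)$ does not change the cells $n+1,\ldots,V$;
\item $Y_n(c)$ replaces $\sigma_n$ by $m\sigma_n$, where $m=\bigl(c^{(-1)^{n-1}}\bigr)^{w_n(\sigma)}$;
\item if $n\ge2$, then $w_n(\sigma)=w'\sigma_{n-1}$, where $w'$ depends only on $\sigma_1,\ldots,\sigma_{n-2}$;
\item $\chi(w_n(\sigma))=\chi(\sigma_{n-1})$ for every homomorphism $\chi$ into $\mathbb Z_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
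For $n=1$ take $w_1=1$. For the inductive step we use $Y_{n+1}(c)=DY_n(c)X$. Let $p=X\sigma$. The state $Y_n(c)p$ agrees with $p$ beyond cell $n$, and its cell $n$ is $mp_n$, where $m$ is given by (2) for the state $p$. After applying $D$, every cell $v\ge n+2$ is $p_{v-1}^{-1}p_v=\sigma_v$, and cell $n+1$ is
\[
p_n^{-1}m^{-1}p_{n+1}=(m^{-1})^{p_n}\sigma_{n+1}.
\]
So (1) and (2) hold with $w_{n+1}(\sigma)=w_n(p)\,p_n$. Item (3) follows from $p_n=p_{n-1}\sigma_n$. Finally, $\chi(w_{n+1}(\sigma))=\chi(p_{n-1})+\chi(p_n)=\chi(\sigma_n)$.
\end{proof}

\section{Solvable groups}

Over an abelian normal subgroup, a computation is affine, with coefficients determined by the same computation in the quotient. This is the technique of \cite{MP}; a version for general solvable Malcev algebras is developed in \cite{KK}. We need the following instance, which is obtained by moving the factors $\varphi_i$ to the right.

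\begin{fact}\label{fact-layer}
Let $N$ be an abelian normal subgroup of a group $S$. For $\sigma\in S^V$ and $\varphi\in N^V$ we have $X(\sigma\varphi)=X(\sigma)\cdot J_\sigma\varphi$, where
\[
(J_\sigma\varphi)_v=\varphi_v+\sum_{i<v}\varphi_i^{\,\sigma_{i+1}\cdots\sigma_v}.
\]
The map $J_\sigma$ is an automorphism of $N^V$, and it depends only on $\sigma$ modulo $N$.
\end{fact}

An input sequence can only move the machine forwards. For solvable groups this is no restriction, because the period of $X$ is small.

\begin{lemma}\label{lm-period}
Let $S$ be a finite solvable group whose chief factors have exponents $p_1,\ldots,p_r$. Let $q_i$ be the least power of $p_i$ greater than $V$, and let $Q=q_1\cdots q_r$. Then $X^Q$ is the identity on $S^V$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $N$ be a minimal normal subgroup of $S$. It is elementary abelian, say of exponent $p_r$. By the inductive hypothesis, $Z=X^{Q/q_r}$ is the identity modulo $N$. Fix $\sigma$ and write $Z\sigma=\sigma b$ with $b\in N^V$. By Fact~\ref{fact-layer},
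\[
Z(\sigma\varphi)=\sigma\cdot(b+J\varphi)\qquad\text{for all }\varphi\in N^V,
\]
where $J$ is a product of maps of the form $J_\rho$. Hence $J$ is block unitriangular with $V$ blocks, and $(J-1)^V=0$. In characteristic $p_r$ we have $1+J+\cdots+J^{q_r-1}=(J-1)^{q_r-1}$, which is zero because $q_r>V$. Therefore $Z^{q_r}\sigma=\sigma\cdot(1+J+\cdots+J^{q_r-1})b=\sigma$.
\end{proof}

On $S^V$ we now have $X=T_1$, $D=T_1^{Q-1}$ and $L_h=T_1^{Q-1}T_h$. The group $S_4$ has three chief factors, which gives the following.

\begin{corollary}\label{cor-forward}
Let $H\le S\cong S_4$. Every $H$-word $W$ acts on $S^V$ in the same way as an input sequence over $H$ of length $O(V^3|W|)$. This sequence is computable from $W$ and $1^V$ in logarithmic space.
\end{corollary}

The next lemma places a run of the machine inside the space-time diagram. The state lies along one light ray and the input sequence along the other, and we solve backwards for the initial row.

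\begin{lemma}\label{lm-row}
Let $E$ and $\Gamma$ be solvable subgroups of a fixed finite group $G$. Given $\sigma\in E^V$ and $c_1,\ldots,c_U\in\Gamma$, one can compute in $\NC^2$ a word $x$ over $G$ such that $\Pi(x)$ is the last cell of $T_{c_U}\cdots T_{c_1}\sigma$. If $E$ and $\Gamma$ are elementary abelian $2$-groups, then $x$ can be computed in logarithmic space.
\end{lemma}

\begin{proof}
We define $a(u,v)\in G$ for all integers $u\le U$ and $v\le V$ with $u+v\ge0$, in such a way that
\begin{equation}\label{eq-rule}
a(u,v)=a(u,v-1)\,a(u-1,v)\qquad\text{whenever }u+v\ge1 .
\end{equation}
Start with $a(0,0)=1$, $a(0,v)=\sigma_v$ for $v\ge1$, and $a(u,0)=c_u$ for $u\ge1$. A pair $(u,v)$ with $u+v\ge1$ falls into exactly one of three cases.
\begin{itemize}
\item If $u,v\ge1$, we use \eqref{eq-rule} to define $a(u,v)$.
\item If $u\le0$, we solve \eqref{eq-rule} for $a(u-1,v)$, in decreasing order of $u$.
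\item If $v\le0$, we solve \eqref{eq-rule} for $a(u,v-1)$, in decreasing order of $v$.
\end{itemize}
Put $x_i=a(-i,i)$ for $-U\le i\le V$. Induction on $u+v$ gives $a(u,v)=\Pi(x_{-u},\ldots,x_v)$. For $u,v\ge1$, equation \eqref{eq-rule} also gives $a(u,v)=c_u\,a(u-1,1)\cdots a(u-1,v)$. Thus $(a(u,1),\ldots,a(u,V))=T_{c_u}\cdots T_{c_1}\sigma$, and $\Pi(x)=a(U,V)$ is the required cell.

To compute $x$ we need only the second and the third case. The second case is a circuit of size $O(V^2)$ over $E$, and the third is a circuit of size $O(U^2)$ over $\Gamma$. So Theorem~\ref{thm-bmpt} applies. If both groups are elementary abelian $2$-groups, then Example~\ref{ex-abelian} and binomial inversion give
\[
x_k=\prod_{j=1}^k\sigma_j^{\binom kj},\qquad x_{-k}=\prod_{j=1}^k c_j^{\binom kj}\qquad(k\ge1).
\]
By Lucas' theorem the parity of $\binom kj$ can be read off the binary expansions of $k$ and $j$.
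\end{proof}

\section{Local Boolean behaviour}\label{sec-gates}

In this section $S\cong S_4$ and $M=O_2(S)$. We fix a transposition $e\in S$ and an involution $f\in M$ commuting with $e$. The group $B=M\gen{e}$ is dihedral of order $8$, with centre $\gen f$. Let $\chi\colon S\to\mathbb Z_2$ be the sign homomorphism. For a state $\sigma$ we put $\tau=(\chi(\sigma_1),\ldots,\chi(\sigma_V))$. If $\sigma\in B^V$, then $\sigma_v\equiv e^{\tau_v}$ modulo $M$.

\begin{definition}
Let $\psi\colon\{0,1\}^V\to\{0,1\}$. An $S$-word \emph{adds $\psi$ to cell $n$} if, on every state $\sigma\in B^V$, it replaces $\sigma_n$ by $\sigma_nf^{\psi(\tau)}$ and leaves all other cells unchanged.
\end{definition}

Constants can be added by a purely linear argument.

\begin{lemma}\label{lm-toggle}
For $1\le n\le V$ there is an $S$-word of length $O(n^2)$ which adds $1$ to cell $n$.
\end{lemma}

\begin{proof}
Apply Fact~\ref{fact-layer} to the central subgroup $\gen f$ of $B$. Identify $\gen f^V$ with $\F_2[y]/(y^V)$, so that $f$ in cell $v$ corresponds to $y^{v-1}$. Then $J_\sigma$ is multiplication by $(1+y)^{-1}$ for every $\sigma\in B^V$. Hence $Y_{j+1}(f)$ multiplies every state in $B^V$ by the tuple corresponding to $(1+y)^j$. Since $y^{n-1}=\sum_j\binom{n-1}{j}(1+y)^j$ over $\F_2$, we take the product of the words $Y_{j+1}(f)$ for which $\binom{n-1}{j}$ is odd.
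\end{proof}

Now fix $n$ with $2\le n\le V$. For $\mu,\nu\in M$, let $\sigma[\mu,\nu]$ be the state obtained from $\sigma$ by replacing $\sigma_{n-1}$ with $\sigma_{n-1}\mu$, and $\sigma_n$ with $\sigma_n\nu$. For an element $z\in S$ of order three define
\[
A_z=Y_n\bigl(z^{(-1)^{n-1}}\bigr),\qquad \Phi_z=A_z^{-1}R_zA_zR_z^{-1}.
\]
The commutator $\Phi_z$ acts on the first $n$ cells in a complicated way. However, its response to a change in cell $n-1$ is easy to describe. We write $M$ additively.

\begin{lemma}\label{lm-commutator}
Let $z\in S$ have order three.
\begin{enumerate}
\item $\Phi_z\sigma\equiv\sigma$ modulo $M$ for all $\sigma\in S^V$. In particular, $\Phi_z$ maps $B^V$ onto itself and preserves $\tau$.
\item There are elements $\theta_z(\tau)\in M$ such that for all $\sigma\in B^V$ and $\nu\in M$
\[
\Phi_z(\sigma[f,\nu])=(\Phi_z\sigma)[f,\ \nu+\theta_z(\tau)].
\]
\item $\theta_z(\tau)+\theta_{z^{-1}}(\tau)=\tau_{n-1}\cdot f$.
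\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we work in $S/M\cong S_3$, with its normal subgroup $N$ of order three. Call a map on $(S/M)^V$ a translation if it has the form $\sigma\mapsto\sigma\cdot\varphi(\sigma)$, where $\varphi(\sigma)\in N^V$ depends only on $\sigma$ modulo $N$. Any two translations commute. For $c\in N$ the maps $L_c$ and $R_c$ are translations, since $c\sigma_v=\sigma_vc^{\sigma_v}$. If $W$ is the translation given by $\varphi$, then Fact~\ref{fact-layer} yields
\[
DWX\sigma=\sigma\cdot J_\sigma^{-1}\varphi(X\sigma),
\]
so $DWX$ is a translation too. It follows that $A_z$ and $R_z$ induce commuting maps on $(S/M)^V$, which proves (1).

For (2) we follow the perturbation through the four factors of $\Phi_z$. Let $\rho\in S^V$ be any state. Since $R_z$ multiplies on the left,
\begin{equation}\label{eq-R}
R_z^{\pm1}(\rho[f,\nu])=(R_z^{\pm1}\rho)[f,\nu].
\end{equation}
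By Lemma~\ref{lm-Y}(2), the word $A_z$ multiplies $\rho_n$ on the left by $m=z^{w_n(\rho)}$. By Lemma~\ref{lm-Y}(4), we have $m\equiv z^{\varepsilon}$ modulo $M$, where $\varepsilon=(-1)^{\chi(\rho_{n-1})}$. Passing from $\rho$ to $\rho[f,\nu]$ turns $w_n(\rho)$ into $w_n(\rho)f$, by Lemma~\ref{lm-Y}(3). So it turns $m$ into $fmf=m\kappa$, where
\[
\kappa=f^m+f=f^{z^\varepsilon}+f\in M .
\]
Cell $n$ of $A_z(\rho[f,\nu])$ is therefore $m\kappa\rho_n\nu=m\rho_n\cdot(\kappa^{\rho_n}+\nu)$. The cells before $n$ are handled by Fact~\ref{fact-triangular}, and the cells after $n$ by Lemma~\ref{lm-Y}(1). Altogether
\begin{equation}\label{eq-A}
A_z(\rho[f,\nu])=(A_z\rho)[f,\ \nu+\kappa^{\rho_n}].
\end{equation}

Let $\sigma\in B^V$ and $\sigma'=\Phi_z\sigma$, so that $A_z\sigma'=R_zA_zR_z^{-1}\sigma$. The states $\sigma$, $R_z^{-1}\sigma$ and $\sigma'$ have the same signs, so they give the same $\varepsilon$ and the same $\kappa$. Moreover, $\kappa^{\sigma'_n}=\kappa^{\sigma_n}$ by (1). Using \eqref{eq-R}, and \eqref{eq-A} first for $\rho=R_z^{-1}\sigma$ and then for $\rho=\sigma'$, we get
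\begin{align*}
R_zA_zR_z^{-1}(\sigma[f,\nu])&=(A_z\sigma')\bigl[f,\ \nu+\kappa^{z^{-1}\sigma_n}\bigr]\\
&=A_z\Bigl(\sigma'\bigl[f,\ \nu+\kappa^{z^{-1}\sigma_n}+\kappa^{\sigma_n}\bigr]\Bigr).
\end{align*}
Since $\sigma_n\equiv e^{\tau_n}$ modulo $M$, this proves (2) with $\theta_z(\tau)=\bigl(\kappa^{z^{-1}}+\kappa\bigr)^{e^{\tau_n}}$.

For (3), identify $M$ with the additive group of $\F_4=\{0,1,\omega,\omega^2\}$, so that $f=1$ and conjugation by $z$ is multiplication by $\omega$. Conjugation by $e$ fixes $f$ and is not trivial on $M$, so it is squaring. We have $\kappa=\omega^\varepsilon+1=\omega^{-\varepsilon}$ and $\kappa^{z^{-1}}+\kappa=(\omega^{-1}+1)\kappa=\omega^{1-\varepsilon}$. Replacing $z$ by $z^{-1}$ replaces $\omega$ by $\omega^{-1}$ in this calculation. Hence
\[
\theta_z(\tau)+\theta_{z^{-1}}(\tau)=\bigl(\omega^{1-\varepsilon}+\omega^{\varepsilon-1}\bigr)^{2^{\tau_n}},\qquad \varepsilon=(-1)^{\tau_{n-1}} .
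\]
The sum in parentheses is $1+1=0$ if $\tau_{n-1}=0$, and it is $\omega^2+\omega=1$ if $\tau_{n-1}=1$.
\end{proof}

One more commutator cancels the complicated part of $\Phi_z$ and keeps only the response.

\begin{lemma}\label{lm-multiply}
If an $S$-word $W$ adds $\psi$ to cell $n-1$, then there is an $S$-word of length $4|W|+O(n)$ which adds $\psi\cdot\tau_{n-1}$ to cell $n$.
\end{lemma}

\begin{proof}
Put $C_z=W\Phi_z^{-1}W\Phi_z$, and let $\sigma\in B^V$. All four factors preserve $B^V$ and $\tau$. If $\psi(\tau)=0$, then $C_z\sigma=\sigma$. If $\psi(\tau)=1$, then Lemma~\ref{lm-commutator}(2), with $\nu=\theta_z(\tau)$, gives
\[
W\Phi_z\sigma=(\Phi_z\sigma)[f,0]=\Phi_z\bigl(\sigma[f,\theta_z(\tau)]\bigr),
\]
and so $C_z\sigma=\sigma[0,\theta_z(\tau)]$. By Lemma~\ref{lm-commutator}(3), the word $C_{z^{-1}}C_z$ adds $\psi\cdot\tau_{n-1}$ to cell $n$.
\end{proof}

Let $E=\gen{e,f}$. We write a state in $E^V$ as $\sigma_v=e^{\alpha_v}f^{\beta_v}$, and we regard $\alpha,\beta\in\F_2^V$ as two registers. For such a state $\tau=\alpha$. The notation $\beta_n\add\psi$ means that $\psi$ is added to the bit $\beta_n$ and that no other bit changes. Starting with Lemma~\ref{lm-toggle} and applying Lemma~\ref{lm-multiply} at most twice, we obtain negation, controlled negation and a Toffoli gate \cite{Tof}.

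\begin{corollary}\label{cor-gates}
Whenever the indices lie in $\{1,\ldots,V\}$, each of the operations
\[
\beta_n\add1,\qquad \beta_n\add\alpha_{n-1},\qquad \beta_n\add\alpha_{n-1}\alpha_{n-2}
\]
on $E^V$ is performed by an $S$-word of length $O(V^2)$. These words are computable in logarithmic space.
\end{corollary}

\section{Inputs of order two}

Lemma~\ref{lm-row} requires all input letters to come from one solvable group, while the two copies of $S_4$ in a switch need not generate a solvable group. We solve this problem by placing constants at the beginning of the tape. They turn a small input alphabet into a larger one.

\begin{lemma}\label{lm-upgrade}
Let $S$ be a finite group, $H\le S$ and $s\in S$. Let $K$ be the subgroup generated by all $h^{sg}$ with $g,h\in H$, and assume that $s\in K$. Then for each letter $\Lambda\in\{X,D\}\cup\{L_k:k\in K\}$ there is an $H$-word $\Lambda'$, independent of $V$, such that
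\[
\Lambda'(s,\sigma)=(s,\Lambda\sigma)\qquad\text{for all }\sigma\in S^V .
\]
\end{lemma}

\begin{proof}
For $h\in H$ put $P_h=L_hY_2(h^{-1})$. By direct calculation, $P_h$ replaces the second cell $\rho_2$ of a state $\rho$ by $h^{\rho_1}\rho_2$ and changes nothing else. Hence, for $g,h\in H$, the $H$-word $R_g^{-1}P_{ghg^{-1}}R_g$ changes only the second cell of $(s,\sigma)$, and multiplies it on the left by
\[
g^{-1}(ghg^{-1})^{gs}g=h^{sg}.
\]
Products of such words give $L_k'$ for all $k\in K$. Next, $X(s,\sigma)=(s,XL_s\sigma)$. Since $s\in K$, we can take $X'=XL'_{s^{-1}}$, and for $D'$ the inverse of this word.
\end{proof}

\begin{corollary}\label{cor-prefix}
Let $S\cong S_4$, let $s_1,t\in S$ be non-commuting transpositions, and let $s_2\neq s_1$ be an involution of $S$ commuting with $s_1$. Then a fixed substitution of words for letters turns every $S$-word $W$ into a $\gen t$-word $W'$ such that
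\[
W'(s_1,s_2,\sigma)=(s_1,s_2,W\sigma)\qquad\text{for all }\sigma\in S^V .
\]
\end{corollary}

\begin{proof}
The group $H=\gen{t,s_1}\cong S_3$ is the stabilizer of a point. It does not contain $s_2$, because distinct involutions of $S_3$ do not commute. So $H^{s_2}$ is the stabilizer of a different point. Its conjugates under $H$ are three point stabilizers, and they generate $S$. By Lemma~\ref{lm-upgrade}, the word $W$ is simulated by an $H$-word acting on $(s_2,\sigma)$.

The elements $t^{s_1}$ and $t^{s_1t}$ are distinct transpositions of $H$, so they generate $H$, and $s_1\in H$. By Lemma~\ref{lm-upgrade} again, our $H$-word is simulated by a $\gen t$-word acting on $(s_1,s_2,\sigma)$.
\end{proof}

\section{Combining two solvable groups}

The gates of Section~\ref{sec-gates} read the register $\alpha$ and write into $\beta$. In a switch, the second copy of $S_4$ provides the gates going the other way.

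\begin{theorem}\label{thm-simulation}
Let $(e,f,S,S')$ be a switch in a finite group $G$, with an input pair $t,t'$. Given a NAND circuit with $\ell$ nodes, one can compute in logarithmic space an input sequence over $\{1,t,t'\}$, of length $O(\ell^7)$, with the following property. It takes the state $(ef,e,1,\ldots,1)\in G^{5\ell+2}$ to a state whose last cell differs from $1$ exactly when the circuit outputs $1$.
\end{theorem}

\begin{proof}
Let $V=5\ell$ and $E=\gen{e,f}$. Consider the states $(ef,e,\sigma)$ with $\sigma\in E^V$, and write $\sigma_v=e^{\alpha_v}f^{\beta_v}$. Each of these states lies both in $S^{V+2}$ and in $(S')^{V+2}$.

Corollary~\ref{cor-gates} applies to $S$. It also applies to $S'$, with the roles of $e$ and $f$ exchanged. So we have words for the operations
\begin{align*}
\beta_n&\add1,& \beta_n&\add\alpha_{n-1},& \beta_n&\add\alpha_{n-1}\alpha_{n-2}&&\text{(over $S$)},\\
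\alpha_n&\add1,& \alpha_n&\add\beta_{n-1},& \alpha_n&\add\beta_{n-1}\beta_{n-2}&&\text{(over $S'$)}.
\end{align*}
Corollary~\ref{cor-prefix}, with $s_1=ef$ and $s_2=e$, applies to both groups as well. Together with Corollary~\ref{cor-forward}, it turns each of these words into an input sequence of length $O(V^5)$, over $\{1,t\}$ or over $\{1,t'\}$. This sequence performs the operation on $\sigma$ and restores the prefix $(ef,e)$. The resulting state is again of the form considered, so the operations can be concatenated in any order.

It remains to evaluate the circuit with these operations. Put $(r_v,r'_v)=(\alpha_v,\beta_v)$ for odd $v$, and $(r_v,r'_v)=(\beta_v,\alpha_v)$ for even $v$. For either parity of $n$ we then have the operations
\[
r_n\add1,\qquad r_n\add r_{n-1},\qquad r_n\add r_{n-1}r'_{n-2},
\]
as well as those obtained by exchanging $r$ and $r'$.

Let $i<k$. Apply $r_v\add r_{v-1}$ for $v=i+1,\ldots,k$, and then for $v=k-1,\ldots,i+1$. The total effect is $r_k\add r_i+\cdots+r_{k-1}$. If $i+1<k$, repeat this with $i+1$ in place of $i$. In this way we perform $r_k\add r_i$ using $O(V)$ operations, whatever the other bits are.

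Initially all bits are zero. We process the nodes $j=1,\ldots,\ell$ in order, and store the value of node $j$ in $r_n$, where $n=5j$. If the node is the constant $1$, we apply $r_n\add1$, and if it is the constant $0$, we do nothing. If it is the NAND of nodes $j_1,j_2<j$, we apply the following, one row after the other:
\begin{align*}
r_{n-4}&\add r_{5j_1},& r'_{n-3}&\add1,& r'_{n-2}&\add r'_{n-3}r_{n-4},\\
r_{n-1}&\add r_{5j_2},& r_n&\add r_{n-1}r'_{n-2},& r_n&\add1 .
\end{align*}
The cells $n-4,\ldots,n$ were trivial before, so now $r_n=1+r_{5j_1}r_{5j_2}$. No other cell has changed, and $r'_n=0$. At the end $r_V$ is the output of the circuit and $r'_V=0$, as required.

We used $O(\ell^2)$ operations, so the input sequence has length $O(\ell^7)$. It is produced by boundedly many nested loops with polynomially bounded counters, and hence in logarithmic space.
\end{proof}

\section{Simple groups}

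We start with the groups in which we find a switch directly.

\begin{lemma}\label{lm-base}
The following groups have a switch:
\begin{enumerate}
\item $\PSL_2(q)$ for $q\equiv\pm1\pmod8$, and in particular $\PSL_2(7)$ and $A_6\cong\PSL_2(9)$;
\item $\PSL_3(q)$ and $\PSU_3(q)$ for odd $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we use Dickson's description of the subgroups of $\PSL_2(q)$, see \cite[Section II.8]{Hup}. If $q\equiv\pm1\pmod 8$, then the centralizer of every involution is dihedral of order divisible by $8$, and the normalizer of every four-subgroup is isomorphic to $S_4$.

Take a four-subgroup $\gen{e,f}$. In the dihedral centralizer of $f$, the element $e$ is a reflection, and there is a rotation $g$ of order four with $g^2=f$. The four-group $M=\gen{ge,f}$ is normalized by $e$ and does not contain $e$. Its normalizer $S\cong S_4$ satisfies $O_2(S)=M$, so $f\in O_2(S)$ and $e\in S\setminus O_2(S)$. Exchanging $e$ and $f$ gives $S'$.

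For (2), let $S\cong S_4$ be the group of signed $3\times3$ permutation matrices of determinant $1$. Its subgroup $O_2(S)$ consists of the diagonal matrices in $S$. The group $S$ lies in $\SL_3(q)$, and also in the group $\SU_3(q)$ of the standard Hermitian form. Take
\[
e=\begin{pmatrix}0&1&0\\1&0&0\\0&0&-1\end{pmatrix},\qquad
f=\begin{pmatrix}-1&0&0\\0&-1&0\\0&0&1\end{pmatrix}.
\]
On the pairwise orthogonal vectors $(1,1,0)$, $(1,-1,0)$, $(0,0,1)$, the matrix $e$ has eigenvalues $1,-1,-1$ and the matrix $f$ has eigenvalues $-1,-1,1$. In the unitary case we rescale these vectors to an orthonormal basis, which is possible because the norm from $\F_{q^2}$ to $\F_q$ is surjective. Let $h$ exchange the first and the third basis vector and fix the second. Conjugation by $h$ is an automorphism of $\SL_3(q)$, respectively of $\SU_3(q)$, and it exchanges $e$ and $f$. Hence $(e,f,S,S^h)$ is a switch. The groups $S$ and $S^h$ contain no nontrivial scalar matrix, so the switch survives in the projective group.
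\end{proof}

\begin{theorem}\label{thm-simple}
Every finite non-abelian simple group that is not exceptional involves a group with a switch.
\end{theorem}

\begin{proof}
We go through the classification and show that each such group involves a group from Lemma~\ref{lm-base}. The inclusions used below are standard, see \cite{Wil,Atlas}.

The alternating groups of degree at least six contain $A_6$, and $A_5\cong\PSL_2(4)$ is exceptional. Every sporadic group other than $J_1$ involves $A_6$.

For groups of Lie type we argue by their twisted rank. The groups of rank one that are not exceptional are $\PSL_2(q)$ with $q\equiv\pm1\pmod8$ and $\PSU_3(q)$ with $q$ odd, and both appear in Lemma~\ref{lm-base}. In rank two we have the following cases.
\begin{itemize}
\item $\PSL_3(q)$ appears in Lemma~\ref{lm-base} for odd $q$, and it contains $\SL_3(2)\cong\PSL_2(7)$ for even $q$.
\item $\Sp_4(q)$ contains $\SL_2(q^2)$, and $q^2\equiv1\pmod8$ for odd $q$. For even $q$ it contains $\Sp_4(2)\cong S_6$. Both $\SU_4(q)$ and $\SU_5(q)$ contain $\Sp_4(q)$. Factoring out the centre preserves the non-abelian simple groups involved, so this covers $\mathrm{PSp}_4(q)$, $\PSU_4(q)$ and $\PSU_5(q)$.
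\item $G_2(q)$ and ${}^3D_4(q)$ contain $\SL_3(q)$, and $G_2(2)'\cong\PSU_3(3)$.
\item ${}^2F_4(q)'$ contains the Tits group ${}^2F_4(2)'$, which contains $\PSL_3(3)$.
\end{itemize}
In rank at least three, the Dynkin diagram of the relative root system has two nodes joined by a simple edge. The corresponding Levi subgroup involves $\PSL_3(q')$ for some prime power $q'$, and this group was treated above.
\end{proof}

\section{Final remarks and open problems}

Solvability plays two roles in the proof. It gives the machine a polynomial period, which lets a forward evolution imitate inverses. It also lets us recover the initial row in parallel. During the evaluation of any one gate the whole tape lies in a solvable group, and the hardness comes from changing this group between gates.

Theorem~\ref{thm-main} leaves open only non-solvable groups all of whose non-abelian composition factors are exceptional. The smallest of them is $A_5$. It has no subgroup isomorphic to $S_4$, and any two of its maximal subgroups intersect in a group of order at most three. So it has no room for two registers shared by two solvable groups, and a different idea seems to be needed.

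\begin{open}
Is $\pred{A_5}$ $\ptime$-complete?
\end{open}

Our reduction runs in logarithmic space whenever the switch has a commuting input pair. For other switches it evaluates a circuit over a dihedral group.

\begin{open}
Can the $\NC^2$ reductions in Theorem~\ref{thm-main} always be replaced by logspace reductions?
\end{open}

\begin{thebibliography}{99}

\bibitem{Bar} D.~A. Barrington, Bounded-width polynomial-size branching programs recognize exactly those languages in $\mathrm{NC}^1$, \emph{J. Comput. System Sci.} 38 (1989), 150--164.

\bibitem{BMPT} M.~Beaudry, P.~McKenzie, P.~P\'eladeau and D.~Th\'erien, Finite monoids: from word to circuit evaluation, \emph{SIAM J. Comput.} 26 (1997), 138--152.

\bibitem{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{Gol} D.~M. Goldschmidt, 2-fusion in finite groups, \emph{Ann. of Math.} 99 (1974), 70--117.

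\bibitem{GHR} R.~Greenlaw, H.~J. Hoover and W.~L. Ruzzo, \emph{Limits to Parallel Computation: P-Completeness Theory}, Oxford University Press, 1995.

\bibitem{Hup} B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{KSS} M.~Kambites, P.~V. Silva and B.~Steinberg, The spectra of lamplighter groups and Cayley machines, \emph{Geom. Dedicata} 120 (2006), 193--227.

\bibitem{KK} P.~Kawa{\l}ek and J.~Krzaczkowski, Complexity classes arising from circuits over finite algebraic structures, in \emph{LICS 2026}, LIPIcs, Article 61.

\bibitem{Lad} R.~E. Ladner, The circuit value problem is log space complete for P, \emph{SIGACT News} 7(1) (1975), 18--20.

\bibitem{MR} W.~D. Maurer and J.~L. Rhodes, A property of finite simple non-abelian groups, \emph{Proc. Amer. Math. Soc.} 16 (1965), 552--554.

\bibitem{MRW} P.~Montealegre and M.~R\'ios-Wilson, The two-dimensional majority rule is P-complete, arXiv:2610.04311, 2026.

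\bibitem{Moore-maj} C.~Moore, Majority-vote cellular automata, Ising dynamics, and P-completeness, \emph{J. Statist. Phys.} 88 (1997), 795--805.

\bibitem{Moore-ql} C.~Moore, Quasilinear cellular automata, \emph{Physica D} 103 (1997), 100--132.

\bibitem{MP} C.~Moore and T.~Pnin, Predicting non-linear cellular automata quickly by decomposing them into linear ones, arXiv:patt-sol/9701008, 1997. Journal version in \emph{Physica D} 111 (1998), 27--41.

\bibitem{NW} T.~Neary and D.~Woods, P-completeness of cellular automaton Rule 110, in \emph{ICALP 2006}, LNCS 4051, 132--143.

\bibitem{SS} P.~V. Silva and B.~Steinberg, On a class of automata groups generalizing lamplighter groups, \emph{Internat. J. Algebra Comput.} 15 (2005), 1213--1234.

\bibitem{Tof} T.~Toffoli, Reversible computing, in \emph{ICALP 1980}, LNCS 85, 632--644.

\bibitem{Wil} R.~A. Wilson, \emph{The Finite Simple Groups}, Graduate Texts in Mathematics 251, Springer, 2009.

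\bibitem{Yang} N.~Yang, Automata groups generated by Cayley machines of groups of nilpotency class two, arXiv:2008.02945, 2020.

\end{thebibliography}

\end{document}
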